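\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Multipliers of Modular Equations]{On the Multipliers of Rationally
Parametrized Modular Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Maier's theorem on the modular equations attached
to the genus-zero groups~$\Gamma_0(N)$.  The function $j(d\tau)$ is a
fraction in lowest terms in two ways: as a quotient of weight-$12$ modular
forms, and as a quotient of polynomials in a Hauptmodul.  Comparing the two
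yields the multiplier, at all levels and degrees at once.  No uniformization
theory, characteristic exponents, ramification data, or eta products are
needed.  The one hypergeometric identity used is proved in full.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and overview}

The prototype of a modular equation is Landen's transformation of the
complete elliptic integral.  In terms of
$h_4(s)={}_2F_1(\frac12,\frac12;1;-s/16),$ it reads
\begin{equation}
\label{eq:landen}
h_4\bigl(t(t+8)\bigr)=
\Bigl[\frac{t+4}{4}\Bigr]^{-1/2}\,h_4\Bigl(\frac{t^2}{t+4}\Bigr).
\end{equation}
The multiplier is a power of the denominator of the right-hand argument.
Maier's key theorem \cite[Thm.~8.1]{Maier09} says that this always happens.
To each genus-zero curve $X_0(M),$ with Hauptmodul~$t_M,$ he attaches a
function~$h_M$.  If $X_0(NM)$ too has genus zero, then $t_M(\tau)$ and
$t_M(N\tau)$ are rational functions of~$t_{NM}$.  Substituting either one
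into~$h_M,$ and multiplying by a fixed power of its denominator,
gives~$h_{NM}$.  From this he obtains transformations of hypergeometric and
Heun functions, among them modular equations in Ramanujan's signatures
$2,3,4$.

Maier's proof compares Picard--Fuchs equations.  It depends on the existence
of uniformizing Fuchsian equations, on a uniqueness theorem for them, and on
a calculation of their exponents from the ramification of $X_0(M)\to X(1)$
\cite[Thms.~5.1--5.4]{Maier09}.  Any single identity of this kind can be
checked more cheaply, by finding a differential equation that both sides
satisfy; see \cite[\S1]{Maier07}, \cite[\S6]{CZ}, and~\cite{Otsubo}.  One can
also parametrize both sides by explicit modular forms, as in Maier's
eta-product verification of his table \cite[Thm.~8.2]{Maier09} and in Cooper
and Zudilin \cite[\S7]{CZ}.  Both methods need the formulas at the level in
question, and a new computation for each identity.

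Our proof is of the modular-forms type, but it involves no computation above
level~$1$.  Two of its ideas are known.  The first, which Tu and Yang~\cite{TY}
use systematically, is that a power of the multiplier is a quotient of forms
of equal weight, and so is a rational function of the Hauptmodul.  The second
is that $h_M(t_M(\tau))$ is finite and nonzero away from the pole of~$t_M$.
Maier shows this by a calculation with cusp widths \cite[Thm.~5.5]{Maier09},
though he does not use it to prove his key theorem.  What we add is that this
property follows from coprimality alone, and therefore holds for \emph{both}
sides of the identity.  Their quotient must then be constant.

\subsection{Detailed overview}

In \S\ref{sec:prelims} we list the textbook facts that are assumed, and
define~$h_M$.  In \S\ref{sec:one} we prove the classical hypergeometric
formula for~$E_4^{1/4}$.  The main result is Theorem~\ref{thm:main}
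of~\S\ref{sec:main}.  It is a single identity, which contains both parts of
Maier's Theorem~8.1 and both parts of its extension, his Theorem~$8.1'$.  In
\S\ref{sec:pf}, which is not needed for the proof, his interpretation in
terms of Picard--Fuchs equations is recovered as a consequence.

\section{Preliminaries: Forms and Hauptmoduln}
\label{sec:prelims}

Let $\HH$ be the upper half plane, and write
$\HH^*=\HH\cup\mathbb{Q}\cup\{\ii\infty\},$
$\Gamma(1)={\it PSL}(2,\mathbb{Z}),$ and $q=e^{2\pi\ii\tau}$.  Let $\psi(L)$
be the index of $\Gamma_0(L)$ in~$\Gamma(1)$.  We assume the following.

\begin{enumerate}
\item[(I)] \cite[Ch.~VII]{Serre} The Eisenstein series $E_4=1+240q+\cdots$
and $E_6=1-504q-\cdots$ are modular forms for~$\Gamma(1)$ of weights $4$
and~$6$.  The form $\Delta=(E_4^3-E_6^2)/12^3=q+\cdots$ has no zero
on~$\HH$ and spans the cusp forms of weight~$12,$ and $E_4^2E_6$ spans the
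forms of weight~$14$.
\item[(II)] \cite[\S\S3.1--3.2]{DS} A quotient of two nonzero forms of equal
weight for $\Gamma_0(L)$ is a meromorphic function on
$X_0(L)=\Gamma_0(L)\backslash\HH^*$.  The function $j=E_4^3/\Delta$ has
degree~$\psi(L)$ on this curve.
\end{enumerate}

For $\gamma\in{\it PSL}(2,\mathbb{R})$ put
$g|\gamma=(g\circ\gamma)\cdot(D_\tau\gamma)^6$.  This is the usual right
action in weight~$12$.  If $\gamma\in\Gamma(1),$ the value of a weight-$12$
form~$g$ at the cusp $\gamma(\ii\infty)$ means the limit of $g|\gamma$ as
$\operatorname{Im}\tau\to\infty$.  The next lemma is standard.

\begin{lemma}
\label{lem:coprime}
If\/ $d\mid L,$ then\/ $E_4^3(d\tau)$ and\/ $\Delta(d\tau)$ are weight-$12$
modular forms for\/ $\Gamma_0(L),$ with no common zero on\/~$\HH^*$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the map $\tau\mapsto d\tau$ and let $g$ be $E_4^3$
or~$\Delta$.  Then $g(d\tau)=d^{-6}g|\sigma$ is invariant under
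$\Gamma_0(L),$ because $\sigma\Gamma_0(L)\sigma^{-1}\subset\Gamma(1)$.  Given
$\gamma\in\Gamma(1),$ choose $\gamma_1\in\Gamma(1)$ with
$\gamma_1(\ii\infty)=\sigma\gamma(\ii\infty)$.  Then
$\gamma_1^{-1}\sigma\gamma$ is a map $\tau\mapsto a\tau+b$ with $a>0,$ so
$(g|\sigma)|\gamma=a^6g(a\tau+b)$.  Hence both forms are finite at every
cusp, and the first vanishes at none.  The second has no zero on~$\HH$.
\end{proof}

When $X_0(L)$ has genus zero, fix a Hauptmodul, i.e., an isomorphism
$t_L\colon X_0(L)\to\mathbb{P}^1(\CC),$ with $t_L(\ii\infty)=0$.  For $L=1$
take $t_1=\hat J:=12^3/j$.  (For $L>1,$ Maier also prescribes the pole and
the scale of~$t_L$.  Neither will matter.)  Write
\begin{equation}
\label{eq:PQ}
j=P_L(t_L)/Q_L(t_L),\qquad P_L(0)=1,
\end{equation}
with $P_L,Q_L$ coprime polynomials.  The normalization is possible because
$j$~has a pole at $t_L=0$.  By~(II), the larger of their degrees
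is~$\psi(L)$.

\begin{definition}[{\cite[Defs.~5.1, 5.2]{Maier09}}]
\label{def:h}
Let $\hat h_1(x)={}_2F_1(\frac1{12},\frac5{12};1;x),$ and near $t=0$ let
\[
h_L(t)=P_L(t)^{-1/12}\,\hat h_1\bigl(12^3Q_L(t)/P_L(t)\bigr).
\]
In particular, $h_1=\hat h_1$.  Here and below, the root of a series with
constant term~$1$ is the one with constant term~$1$.
\end{definition}

\section{The Hypergeometric Function at Level $1$}
\label{sec:one}

The following lemma goes back to Dedekind~\cite{Dedekind}; see also
Stiller~\cite{Stiller}.  Its proof is a special case of the Rankin--Cohen
bracket method described by Zagier \cite[\S5.4]{Zagier}, and the second
identity in~(\ref{eq:two}) is van der Pol's~\cite{vdP}.

\begin{lemma}
\label{lem:one}
If\/ $\operatorname{Im}\tau$ is large, then\/
$\hat h_1(\hat J(\tau))^4=E_4(\tau)$.
\end{lemma}
\begin{proof}
Let $\theta=qD_q=(2\pi\ii)^{-1}D_\tau$.  We claim that
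\begin{equation}
\label{eq:two}
\Delta\,\theta j=-E_4^2E_6,\qquad
4E_4\,\theta^2E_4-5(\theta E_4)^2=960\,\Delta.
\end{equation}
The left sides are holomorphic on~$\HH,$ and begin with $-1$ and~$960q$.  So
by~(I), it is enough that they have weights $14$ and~$12$.  The first does,
since $\theta j$ has weight~$2$.  For the second, let $w$ be the linear
denominator of $\gamma\in\Gamma(1),$ and let $\mu=\theta w/w,$ so that
$\theta\mu=-\mu^2$.  Differentiating $E_4\circ\gamma=w^4E_4$ gives
\begin{align*}
(\theta E_4)\circ\gamma&=w^6(\theta E_4+4\mu E_4),\\
(\theta^2E_4)\circ\gamma&=w^8(\theta^2E_4+10\mu\,\theta E_4+20\mu^2E_4),
\end{align*}
and the terms containing $\mu$ cancel from
$4E_4\,\theta^2E_4-5(\theta E_4)^2$.

Now $x=\hat J$ is a local coordinate at $q=0,$ so we may write
$f:=E_4^{1/4}=\sum c_nx^n,$ with $c_0=1$.  Since $\Delta=xf^{12}/12^3$ and
$E_6=f^6\sqrt{1-x},$ the identities~(\ref{eq:two}) give
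\[
\theta x=xE_6/E_4=f^2\,x\sqrt{1-x},\qquad
\theta^2(1/f)=-\tfrac1{16}f^{-9}\cdot960\,\Delta=-\tfrac5{144}\,xf^3.
\]
Put $\partial=f^{-2}\theta=x\sqrt{1-x}\,D_x$.  Then
$\partial f=-\theta(1/f),$ and hence
\begin{equation}
\label{eq:ode}
\partial^2f=\tfrac5{144}\,xf.
\end{equation}
As $\partial^2x^n=n^2x^n-(n^2+\frac n2)x^{n+1},$ this says that
$(n+1)^2c_{n+1}=(n+\frac1{12})(n+\frac5{12})c_n$.  That is the recurrence
defining the coefficients of~$\hat h_1$.
\end{proof}

\section{Modular Equations at All Levels}
\label{sec:main}

If $d\mid N,$ the map $\tau\mapsto d\tau$ conjugates $\Gamma_0(NM)$ into
$\Gamma_0(M)$.  So when both groups have genus zero, $t_M(d\tau)$ is a
rational function of~$t_{NM}(\tau),$ which vanishes at~$0$.

\begin{theorem}
\label{thm:main}
Let\/ $M,N\geqslant1,$ with\/ $\Gamma_0(M)$ and\/ $\Gamma_0(NM)$ of genus
zero, and let\/ $d\mid N$.  Write\/ $t=t_{NM}(\tau),$ and\/
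$t_M(d\tau)=U(t)/V(t)$ in lowest terms.  Then near\/ $t=0,$
\begin{equation}
\label{eq:main}
h_{NM}(t)=[V(t)/V(0)]^{-\psi(M)/12}\,h_M\bigl(U(t)/V(t)\bigr).
\end{equation}
\end{theorem}
\begin{proof}
Since $U(0)=0,$ we may take $V(0)=1$.  Define polynomials
\[
A=V^{\psi(M)}P_M(U/V),\qquad B=V^{\psi(M)}Q_M(U/V),
\]
so that $A(0)=1$ and $j(d\tau)=A(t)/B(t)$.  They have no common zero.  Where
$V\neq0,$ this is because $P_M,Q_M$ are coprime.  Where $V=0,$ it is because
$U\ne0$ and one of $P_M,Q_M$ has degree exactly~$\psi(M)$.

By Definition~\ref{def:h} and Lemma~\ref{lem:one}, when
$\operatorname{Im}\tau$ is large the twelfth powers of the left and right
sides of~(\ref{eq:main}) are respectively
\begin{equation}
\label{eq:G}
G=\frac{E_4^3(\tau)}{P_{NM}(t)}=\frac{\Delta(\tau)}{Q_{NM}(t)},
\qquad
\tilde G=\frac{E_4^3(d\tau)}{A(t)}=\frac{\Delta(d\tau)}{B(t)}.
\end{equation}
These formulas define meromorphic weight-$12$ forms for~$\Gamma_0(NM)$.
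Consider any point of~$\HH^*$ at which $t$~is finite.  The two denominators
of~$\tilde G$ do not both vanish there, so $\tilde G$ is finite.  By
Lemma~\ref{lem:coprime} its two numerators do not both vanish, so $\tilde G$
is nonzero.  The same is true of~$G,$ for the same reasons.

Hence $G/\tilde G,$ which by~(II) is a rational function of~$t,$ has no
finite zero or pole, and is constant.  Both sides of~(\ref{eq:main}) are
holomorphic at $t=0$ and equal~$1$ there, so they coincide.
\end{proof}

\begin{corollary}[{\cite[Thms.~8.1, $8.1'$]{Maier09}}]
\label{cor:maier}
\
\begin{enumerate}
\item Let\/ $\Gamma_0(M)$ have genus zero, let\/ $d\mid M,$ and write\/
$j(d\tau)=P(t_M)/Q(t_M)$ in lowest terms.  Then near\/ $t_M=0,$
\[
h_M(t_M)=[P(t_M)/P(0)]^{-1/12}\,\hat h_1\bigl(12^3Q(t_M)/P(t_M)\bigr).
\]
\item Let\/ $\Gamma_0(M),\Gamma_0(NM)$ have genus zero, let\/ $d\mid N,$ and
write\/ $t_M(d\tau)=P(t_{NM})/Q(t_{NM})$ in lowest terms.  Then near\/
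$t_{NM}=0,$
\[
h_{NM}(t_{NM})=[Q(t_{NM})/Q(0)]^{-\psi(M)/12}\,
h_M\bigl(P(t_{NM})/Q(t_{NM})\bigr).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Part~2 restates the theorem.  For part~1, apply it with $(1,M)$ in place of
$(M,N),$ and with $U=12^3Q,$ $V=P$.
\end{proof}

\begin{remark*}
The four equalities of Maier's Theorem~8.1 are the cases $d=1,M$ of part~1
and $d=1,N$ of part~2.  For instance, (\ref{eq:landen}) comes from $M=4,$
$N=2,$ where $\psi(4)=6$.  We have corrected some evident misprints.  In
part~1 of both his theorems the argument of~$\hat h_1$ is printed as~$P/Q,$
where his Definition~5.2 requires $12^3Q/P$.  In Theorem~$8.1',$ the first
prefactor has $Q$ for~$P,$ and the second part has $h_N$ for~$h_M$.
\end{remark*}

\begin{remark*}
Lemma~\ref{lem:one} is in turn implied by any one case of~(\ref{eq:main})
with $d>1,$ which is why it was proved rather than quoted.  Indeed, let
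$\phi(q)=\hat h_1(\hat J)^{12}/E_4^3=1+O(q)$.  The proof that $G=\tilde G$
does not use that lemma.  So (\ref{eq:main}) is equivalent to
$\phi(q)=\phi(q^d),$ which forces $\phi=1$.
\end{remark*}

\begin{remark*}
Nothing special to the groups $\Gamma_0(L)$ was used.  One may replace
$\Gamma_0(NM),\Gamma_0(M)$ by any genus-zero subgroups $\Gamma,\tilde\Gamma$
of finite index in~$\Gamma(1),$ with Hauptmoduln vanishing at~$\ii\infty$.
One may replace $\tau\mapsto d\tau$ by any map
$\sigma\colon\tau\mapsto a\tau+b$ with $a,b\in\mathbb{Q},$ $a>0,$ and
$\sigma\Gamma\sigma^{-1}\subset\tilde\Gamma$.  If $\psi(M)$ is read as the
index of~$\tilde\Gamma,$ the proofs of Lemma~\ref{lem:coprime} and
Theorem~\ref{thm:main} are unchanged.
\end{remark*}

\section{Pullbacks of Picard--Fuchs Equations}
\label{sec:pf}

Maier also reads his theorem as saying that two pullbacks of a Gauss--Manin
connection agree.  The connection at level~$M$ is given by a monic
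second-order operator~$\mathcal{L}_M$ in the variable~$t_M$.  By
construction, its local solutions are the functions
$P_M^{-1/12}\,u(12^3Q_M/P_M),$ where $u$ solves the hypergeometric equation
$\partial^2u=\frac5{144}xu$.

\begin{theorem}
In the setting of Theorem\/~{\rm\ref{thm:main},} pull back the equation\/
$\mathcal{L}_Mu=0$ along\/ $t\mapsto U(t)/V(t),$ and multiply its solutions
by\/ $V(t)^{-\psi(M)/12}$.  For every\/ $d\mid N,$ the resulting monic
operator is\/~$\mathcal{L}_{NM}$.
\end{theorem}
\begin{proof}
In the notation of \S\ref{sec:one}, $f^2\partial\tau=\theta\tau$ is constant,
so
\[
\partial^2(\tau f)-\tau\,\partial^2f=f^{-1}\partial(f^2\partial\tau)=0.
\]
Thus $\tau f$ is a second solution of~(\ref{eq:ode}).  As functions of~$\tau,$
with $\operatorname{Im}\tau$ large, the solutions of $\mathcal{L}_Mu=0$
therefore make up the space $(\CC+\CC\tau)\,h_M(t_M(\tau))$.  Replacing
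$\tau$ by~$d\tau$ preserves $\CC+\CC\tau$.  So by~(\ref{eq:main}), the
transformed space is $(\CC+\CC\tau)\,h_{NM}(t_{NM}(\tau))$.  A monic operator
is determined by its solution space.
\end{proof}

\end{document}
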